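\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}
\newcommand{\pt}{\mathrm{pt}}

\title{Asymptotically log Fano varieties\\ with many boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheltsov and Rubinstein classified the log smooth strongly asymptotically
log Fano pairs of dimension two, deduced that the boundary has at most
four components, and asked for a bound in all dimensions. We prove that in
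dimension $n$ there are at most $2n-\kappa$ components, where $\kappa$ is
the Iitaka dimension of the logarithmic anticanonical divisor. The bound
is sharp for all $n$ and $\kappa$, and it holds for singular pairs too.
For log smooth pairs of any dimension we determine exactly which dual
complexes occur, and we classify all pairs with at least $2n-2$
components. For surfaces this is the whole range of reducible boundaries.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about log pairs that are Fano whenever the coefficients of
the boundary are moved, independently of one another, slightly below one.
Such pairs have been classified in dimension two. We extend the
combinatorial content of that classification to all dimensions, and we
extend the explicit lists whenever the boundary has many components.

\subsection{Asymptotically log Fano varieties}

\begin{definition}[{\cite[Definition 1.1]{CR}}]
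Let $X$ be a normal complex projective variety of dimension $n$ with $K_X$
$\QQ$-Cartier, and let $D=D_1+\dots+D_r$ be a sum of distinct $\QQ$-Cartier
prime divisors. The pair $(X,D)$ is \emph{strongly asymptotically log Fano}
if, for all sufficiently small $\beta_1,\dots,\beta_r>0$, the pair
$(X,\sum(1-\beta_i)D_i)$ is klt and $-K_X-\sum(1-\beta_i)D_i$ is ample.
\end{definition}

The divisor $L=-K_X-D$ is then semiample. We write $\phi\colon X\to Z$ for
the contraction that it defines, and put $\kappa=\dim Z$. The pair is
\emph{log smooth} if $X$ is smooth and $D$ has simple normal crossings
(snc).

Cheltsov and Rubinstein listed the log smooth pairs of dimension two
\cite[Theorems 2.1 and 3.1]{CR}, and we refer to these by their labels.
Their classes $(\aleph)$ and $(\beth)$ correspond to $\kappa=0$ and
$\kappa=1$. A second proof was given by Rubinstein \cite{Ru}, and surfaces
satisfying the weaker form of the definition are studied in \cite{CMR,MG}.
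In higher dimensions the closest results concern ample $L$. In that case
Maeda proved $r\le n$ and classified the threefolds \cite{Ma}, while
Loginov and Moraga showed that $r=n$ forces $X$ to be a generalized Bott
tower \cite{LM}. Maeda's induction restricts the pair to a boundary
component. It is not available here, since the restricted pair need not be
asymptotically log Fano.

At the other extreme, $L\sim0$, the boundary gives a partition of $-K_X$
into nef divisors. For toric nef-partitions, Batyrev and Borisov proved a
decomposition theorem \cite{BB}, and Batyrev and Nill bounded the length by
$2n$ \cite[Proposition 6.16]{BN}. Nef decompositions of $-K_X$ whose length
is close to $n+\rho(X)$ are studied in \cite{Go,E+,Wa}. The results below
put no restriction on the Picard number.

\subsection{Classification results in all dimensions}

Two constructions enter the classification. First, let $Y$ be a smooth
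surface, $N$ a line bundle on $Y$, and $\Sigma\subset Y$ a smooth curve,
possibly empty or disconnected. The bundle $\PP(\OO\oplus N)$ has disjoint
sections with normal bundles $N$ and $-N$. Let $X(N,\Sigma)$ be its blow-up
along the copy of $\Sigma$ in the second section. This is a conic bundle
over $Y$. Its boundary is the proper transform of the two sections, whose
normal bundles are now $N$ and $-N-\Sigma$.

Second, consider a log smooth pair with a morphism to $\PP^1$. A point of
$\PP^1$ is a \emph{critical value} if the variety, or some intersection of
boundary components, is not smooth over it. Products and fiber products of
pairs carry the sum of the preimages of the boundaries.

\begin{theorem}\label{thm:main}
Let $(X,D)$ be a log smooth projective pair of dimension $n\ge2$ with
$r\ge 2n-2$. It is strongly asymptotically log Fano if and only if it is
one of the following.
\begin{itemize}
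\item[\rm(A)] $(\kappa=0)$ A product of copies of $(\PP^1,0+\infty)$ and of
one of the following: at most two surfaces of class $(\aleph)$ with three
boundary components; one surface of class $(\aleph)$ with two boundary
components; one threefold from Theorem~\ref{thm:T}.

\item[\rm(B)] $(\kappa=1)$ A fiber product over $\PP^1$ of pairs with
pairwise disjoint sets of critical values, to whose boundary one
non-critical fiber may be added. All factors but one are surfaces
{\rm(II.2A.k)} or {\rm(II.6A.k.m)}. The remaining factor is
\begin{itemize}
\item another such surface, and the fiber is optional; or
\item a surface {\rm(II.2B.k)}, {\rm(II.3)}, {\rm(II.6B.k.m)} or
{\rm(II.7.m)}, and no fiber is added; or
\item a threefold from Theorem~\ref{thm:F}, and the fiber is added.
\end{itemize}

\item[\rm(C)] $(\kappa=2)$ A fiber product
$X(N_1,\Sigma_1)\times_Y\dots\times_YX(N_{n-2},\Sigma_{n-2})$, to whose
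boundary the preimage of $B$ is added. Here $(Y,B)$ is {\rm(II.1B)},
{\rm(II.2C.k)}, {\rm(II.5B.m)} or {\rm(II.6C.k.m)}, the divisor
$B+\sum\Sigma_j$ is reduced and snc, and
$$0\le N_j.E\le-\Sigma_j.E$$
for all $j$ and all curves $E\subset Y$ with $(K_Y+B).E=0$.
\end{itemize}
\end{theorem}

The surfaces in (B) are those of class $(\beth)$ whose boundary consists of
two sections. The surfaces in (C) are those with $\kappa=2$ and $r=2$, and
the curves $E$ are their $m$ exceptional curves. For $n=2$ the theorem
reduces to \cite[Theorem 3.1]{CR}, which we use as input. For $n=3$ it
lists all pairs with at least four components. A pair may appear in the
lists more than once.

\subsection{The combinatorics of the boundary}

The next result answers the question raised after
\cite[Corollary 1.3]{CR}. It does not assume log smoothness.

\begin{theorem}\label{thm:bound}
Every strongly asymptotically log Fano pair satisfies $r\le 2n-\kappa$.
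\end{theorem}

Equality holds for the product of $\PP^\kappa$, with $\kappa$ hyperplanes,
and $n-\kappa$ copies of $(\PP^1,0+\infty)$. Together with
Theorem~\ref{thm:main} this gives:

\begin{corollary}
The only log smooth strongly asymptotically log Fano pair with $r=2n$ is
$(\PP^1,0+\infty)^n$.
\end{corollary}

In the log smooth case we can describe how the components meet, with no
assumption on $r$. Let $\sigma_v$ be the simplex with $v\ge0$ vertices. Let
$\Theta_c$ be the union of two copies of $\sigma_c$ glued along their
boundaries, and let $*$ denote the join.

\begin{theorem}\label{thm:complex}
The dual complexes of log smooth strongly asymptotically log Fano pairs
with given $n$ and $\kappa$ are exactly the complexes
$$
\sigma_v*\partial\sigma_{a_1+1}*\dots*\partial\sigma_{a_s+1}
*\Theta_{c_1}*\dots*\Theta_{c_t},\qquad s,t\ge0,\quad a_i\ge1,\quad c_j\ge2,
$$
for which $m=n-\sum a_i-\sum c_j$ satisfies the following conditions:
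$$
m\ge\kappa;\qquad v\le m;\qquad v\ge1\ \text{ if }m>\kappa;\qquad
v<m\ \text{ if }m>\kappa=0.
$$
\end{theorem}

Both theorems rest on the cohomology of the sheaves
$\OO(-\sum_{i\in T}D_i)$, combined with Koszul complexes as in \cite{BB}.
In the log smooth case a nonzero cohomology group splits the general fiber
of $\phi$ into a product (Proposition~\ref{prop:split}). When $r\ge2n-2$
almost all factors are lines. We split these off globally in
Section~\ref{sec:main}, using a torus action when $\kappa=2$. What remains
are surfaces and the threefolds classified in Section~\ref{sec:three}.

We do not obtain explicit lists for $r\le2n-3$. In particular, the pairs
attaining the bound of Theorem~\ref{thm:bound} are listed only when they
are log smooth and $\kappa\le2$.

\subsection{Conventions}

For $I\subset\{1,\dots,r\}$ let $I^c$ be the complement, and put
$D_I=\sum_{i\in I}D_i$ and $W_I=\bigcap_{i\in I}D_i$, with
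$W_\emptyset=X$. A \emph{stratum} is a component of some $W_I$.

A strongly asymptotically log Fano pair is lc, and $X$ is of Fano type.
Hence the Mori cone of $X$ is polyhedral and nef divisors are semiample.
The target of any contraction of $X$ is of Fano type, so it is
Cohen--Macaulay, and a Cartier divisor that is trivial on the contracted
curves descends to it; see \cite[Chapter 3]{KM} and \cite[Lemma 2.8]{PS}.
Fix a small rational $\epsilon>0$. The nef divisor $M_I=L+\epsilon D_I$
defines a contraction $\phi_I\colon X\to Z_I$. It contracts exactly the
curves of degree zero on $L$ and on all $D_i$, $i\in I$. For $i\in I$, the
divisor $D_i$ is a union of fibers of $\phi_I$.

We use the following theorem of Koll\'ar \cite[Chapter 10]{Ko95}; see also
\cite[Theorem 2.17]{Ko97}.

\begin{theorem}\label{thm:Kollar}
Let $f\colon U\to U'$ be a surjective morphism of normal projective
varieties, and let $N$ be a $\QQ$-Cartier Weil divisor with
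$N\sim_\QQ K_U+\Delta+f^*A$, where $(U,\Delta)$ is klt and $A$ is an ample
$\QQ$-divisor. Then each $R^qf_*\OO(N)$ is torsion free and has no higher
cohomology. Consequently, a nonzero class in $H^q(U,\OO(N))$ has nonzero
restriction to a general fiber.
\end{theorem}

This applies to $\phi$ and $N=-D_T$ for every $T$, because $M_{T^c}$ is
semiample and
$$
-D_T=K_X+(1-\epsilon/2)D_{T^c}+\tfrac12M_{T^c}+\tfrac12L .
$$
In the log smooth case, adjunction shows that it also applies to $-D_T|_W$,
where $W$ is a component of $W_J$ dominating $Z$ and $J\cap T=\emptyset$.

\section{The number of boundary components}

\subsection{Basic properties}

\begin{lemma}\label{lem:criterion}
A log smooth projective pair is strongly asymptotically log Fano if and
only if $L$ is semiample, each $D_i$ is $\phi$-nef, and $D$ is
$\phi$-ample.
\end{lemma}

\begin{proof}
The conditions are necessary, since $L+\epsilon D_i$ is nef and
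$L+\epsilon D$ is ample. If they hold, then $L+\epsilon D$ is ample, so $X$
is of Fano type and has finitely many extremal rays. On each of them
$L+\sum\beta_iD_i$ is positive for all small $\beta_i>0$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $F$ be a klt Fano variety of dimension $d$, and let $-K_F=A+B$ with
$A,B$ nef $\QQ$-Cartier Weil divisors. If $H^q(F,\OO(-A))\ne0$, then
$H^{d-q}(F,\OO(-B))\ne0$, $\kappa(A)=q$ and $\kappa(B)=d-q$.
\end{lemma}

\begin{proof}
The first assertion is Serre duality for Cohen--Macaulay sheaves
\cite[5.25, 5.71]{KM}. Theorem~\ref{thm:Kollar}, applied to $-A=K_F+B$ and
the contraction defined by $B$, gives $q\le d-\kappa(B)$. Symmetrically,
$d-q\le d-\kappa(A)$. Finally $\kappa(A)+\kappa(B)\ge d$, since $A+B$ is
ample.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}

A general fiber $F$ of $\phi$ is a klt Fano variety of dimension
$d=n-\kappa$. Put $\nu(J)=\kappa(F,D_J|_F)$. Each semiample divisor
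$D_j|_F$ defines a subfield of $\CC(F)$, and $\nu(J)$ is the transcendence
degree of the compositum of these fields for $j\in J$. Therefore
$$
\nu(J\cup J')+\nu(J\cap J')\le\nu(J)+\nu(J'),\qquad \nu(J)+\nu(J^c)\ge d.
$$
Call $J$ a \emph{separator} if $\nu(J)+\nu(J^c)=d$. For separators $J,J'$,
add the first inequality to the one for their complements. Both must be
equalities. Thus the separators form a Boolean algebra on which $\nu$ is
additive, and at most $d$ of its atoms have $\nu>0$. Delete from
$\{1,\dots,r\}$ one index in each such atom, and call the remaining set
$S$. Then $|S|\ge r-d$.

Suppose that $W_S=\emptyset$. Then the complex
$$
0\to\OO(-D_S)\to\dots\to\bigoplus_{T\subset S,\,|T|=2}\OO(-D_T)
\to\bigoplus_{i\in S}\OO(-D_i)\to\OO_X\to0
$$
is exact, since away from any one $D_i$ it is the cone of an isomorphism.
As $H^0(\OO_X)\neq0$, there is a nonempty $T\subset S$ with
$H^{|T|-1}(X,\OO(-D_T))\ne0$, and clearly $|T|\ge2$. By
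Theorem~\ref{thm:Kollar} and Lemma~\ref{lem:kappa}, $T$ is a separator with
$\nu(T)=|T|-1>0$. So $T$ contains an atom with $\nu>0$, contrary to the
choice of $S$.

Hence $W_S\ne\emptyset$. At most $n$ $\QQ$-Cartier components of a reduced
lc boundary pass through a point \cite[Theorem 18.22]{K+}. So
$r-d\le|S|\le n$.\qed

\section{The dual complex of the boundary}

From now on all pairs are log smooth. In this section $(X,D)$ is strongly
asymptotically log Fano.

\subsection{Splitting the general fiber}

\begin{prop}\label{prop:split}
Let $F$ be a Fano manifold, and let $-K_F=A+B$ with $A,B$ nef divisors. If
$H^q(F,\OO(-A))\ne0$ for some $q$, then $F\cong F_A\times F_B$, and $A$,
$B$ are linearly equivalent to the pull-backs of $-K_{F_A}$, $-K_{F_B}$.
\end{prop}

\begin{proof}
Let $F\to F_A$ and $F\to F_B$ be the contractions defined by $A$ and $B$,
which descend to Cartier divisors $A_0$ and $B_0$. The higher direct images
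of $\OO_F$ vanish, so $H^q(F_A,\OO(-A_0))\ne0$. By Lemma~\ref{lem:kappa}
we have $q=\dim F_A$, so duality gives $|K_{F_A}+A_0|\ne\emptyset$.
Likewise $|K_{F_B}+B_0|\ne\emptyset$.

The morphism $\pi\colon F\to F_A\times F_B$ is finite, and it is surjective
by Lemma~\ref{lem:kappa}. Its ramification divisor $R$ satisfies
$$
0\sim R+\pi^*\big((K_{F_A}+A_0)\boxtimes(K_{F_B}+B_0)\big).
$$
So $R=0$, $A_0\sim-K_{F_A}$ and $B_0\sim-K_{F_B}$. By purity, $\pi$ is
\'etale over the product of the smooth loci. The preimage of this product
is simply connected, since its complement in $F$ has codimension at least
two. It is therefore the product of the universal covers of the two smooth
loci, and both covers are finite. They are trivial because $\CC(F_A)$ and
$\CC(F_B)$ are algebraically closed in $\CC(F)$. Hence $\pi$ is an
isomorphism.
\end{proof}

Let $F$ be a general fiber of $\phi$. Call $i$ \emph{horizontal} if $D_i$
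meets $F$, and let $V$ be the set of the other indices. By repeated use of
Proposition~\ref{prop:split}, the horizontal indices are partitioned into
\emph{blocks} $b$ with the following properties. We have $F=\prod_bF_b$.
The divisors $D_i|_F$, $i\in b$, come from nef divisors on $F_b$ whose sum
is an snc anticanonical divisor. Finally,
\begin{equation}\label{eq:acyclic}
H^*(F_b,\OO(-D_T))=0\qquad\text{for }\emptyset\ne T\subsetneq b.
\end{equation}
By the K\"unneth formula, the blocks are the minimal nonempty horizontal
sets $T$ with $H^*(F,\OO(-D_T))\ne0$. So they do not depend on any choice.

Put $d_b=\dim F_b$. By \eqref{eq:acyclic} and the Koszul complex, the
intersection in $F_b$ indexed by a proper subset of $b$ has
$H^*(\OO)=\CC$. It is thus nonempty and connected, and $|b|\le d_b+1$. For
$b$ itself there is one more contribution, $H^{d_b}(K_{F_b})=\CC$, in
degree $d_b-|b|$. This leaves three types of block:
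\begin{itemize}
\item \emph{simplicial}: $|b|=d_b+1$, and the full intersection in $F_b$ is
empty;
\item \emph{quadratic}: $|b|=d_b$, and it consists of two points;
\item \emph{thin}: $|b|<d_b$, and it is nonempty and connected.
\end{itemize}

\subsection{The strata}

A simplicial block $b$ is called \emph{empty} if $W_b=\emptyset$ in $X$.

\begin{prop}\label{prop:strata}
Suppose that $I$ contains no empty block, and let $I_0$ be the union of the
quadratic blocks contained in $I$. Then every component of $W_{I_0}$
dominates $Z$ and contains exactly one component of $W_I$. In particular
$W_I\neq\emptyset$.
\end{prop}

\begin{proof}
Let $R\subset I$ consist of $I\cap V$ and of one index from each simplicial
block contained in $I$. Put $H=I\setminus R$.

\emph{Step 1. For $J\subset H$, all components of $W_J$ dominate $Z$.}
We use induction, arguing as in the proof of \cite[Theorem 10]{Ko16}. Let
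$W$ be a component of $W_J$, let $\psi=\phi|_W$, and let
$j\in H\setminus J$. By the description of $F$, some component of
$D_j\cap W$ dominates $Z$. Suppose that another component does not. Its
characteristic function is a torsion section of $\psi_*\OO_{D_j\cap W}$, so
it maps to zero in the torsion free sheaf $R^1\psi_*\OO_W(-D_j)$. Since
$H^1(Z,\psi_*\OO_W(-D_j))=0$, it extends to a regular function on $W$. This
is absurd.

The inclusion $W_H\cap F\subset W_{I_0}\cap F$ is bijective on components.
By Step 1, so is the inclusion $W_H\subset W_{I_0}$. Fix a component $W$ of
$W_H$.

\emph{Step 2. $D_j$ meets $W$ for every $j\in R$.}
Put $W'=X$ if $j\in V$, and $W'=W_{b\setminus\{j\}}$ if $j$ lies in the
block $b$. Then $W'$ is irreducible by Step 1, contains $W$, and meets
$D_j$. The variety $W'\cap F$ is connected and misses $D_j$, so
$\phi_{\{j\}}$ contracts it to a point. Hence $\phi_{\{j\}}(W')$ has
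dimension $\kappa$ and equals $\phi_{\{j\}}(W)$. The claim follows, since
$D_j$ is a union of fibers of $\phi_{\{j\}}$.

\emph{Step 3. $H^q(W,\OO(-D_T))=0$ for all $q$ and all nonempty
$T\subset R$.}
Take a class in this group. Let $\alpha$ be its image in
$H^q(\OO_W)=H^{0,q}(W)\subset H^q(W,\CC)$, and choose $j\in T$. Then
$\alpha$ vanishes on the smooth variety $D_j\cap W$, hence on a tubular
neighborhood of it. By Step 2, this neighborhood contains the preimage of
a nonempty open subset of $\phi_{\{j\}}(W)$. The components of $W\cap F$,
for general $F$, form one irreducible family and are contracted by
$\phi_{\{j\}}$. So $\alpha$ vanishes on some of them, and therefore on all.
Since $D_T$ misses $W\cap F$, the original class restricts to zero on
$W\cap F$. It is zero by Theorem~\ref{thm:Kollar}.

The Koszul complex now gives $H^0(\OO_{W\cap W_R})=H^0(\OO_W)=\CC$.
\end{proof}

\begin{corollary}\label{cor:defect}
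We have $|V|\le\kappa$ and $2n-r=(2\kappa-|V|)+\sum_b(2d_b-|b|)$.
\end{corollary}

\begin{proof}
The set $W_V$ is nonempty of codimension $|V|$. It is a union of fibers of
$\phi_V$, and $\dim Z_V=\kappa$. The identity follows from
$n=\kappa+\sum d_b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complex}}

Let $Q$ be the set of quadratic blocks. Monodromy over a dense open subset
of $Z$ acts on the corresponding pairs of points through a subgroup
$\Gamma\subset\{\pm1\}^Q$. By Proposition~\ref{prop:strata}, the components
of a nonempty $W_I$ correspond to the $\Gamma$-orbits on the product of the
pairs indexed by the quadratic blocks in $I$. This correspondence is
compatible with inclusions.

The group $\Gamma$ is generated by its nontrivial elements of minimal
support. Let $g$ be such an element, with support $P$. We claim that
$p=|P|$ is at most two. Choose $i_b\in b$ for $b\in P$. Let $J$ be the
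union of all quadratic blocks with these $p$ indices removed, and let $W$
be a component of $W_J$. Each component of $W\cap F$ is the product of
$(\PP^1)^p$ and the non-quadratic factors of $F$, and $D_{J^c}$ is ample on
it. So
$$M_{J^c}|_W=-\big(K_W+(1-\epsilon)D_{J^c}|_W\big)$$
is nef and big, and $W$ is simply connected \cite{Zh}.

The divisor $\sum_{b\in P}D_{i_b}|_W$ is the reduced part of an snc log
Calabi--Yau boundary on $W$: add the other components of $D_{J^c}$ with
coefficient $1-\epsilon$, and a general member of the remaining semiample
class. Its dual complex is the boundary of the $p$-dimensional
cross-polytope, divided by the subgroup of $\Gamma$ supported on $P$. That
subgroup is $\{1,g\}$, so the quotient is $\mathbb{RP}^{p-1}$. By
\cite[Theorem 2(3)]{KX}, if the dual complex of a log Calabi--Yau pair has
dimension at least two, then its fundamental group is a quotient of that of
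the smooth locus. Hence $p\le2$.

It follows that $Q$ is partitioned into sets $P$ in such a way that
$\Gamma$ is a product of groups $\Gamma_P$, each of which is either
$\{\pm1\}^P$ or the group of even sign changes. The group $\Gamma_P$ is
transitive on the product of the pairs indexed by any $P'\subset P$, with
one exception: in the even case it has two orbits for $P'=P$.

The dual complex is therefore a join. Each empty block $b$ contributes
$\partial\sigma_{d_b+1}$. Each even $P$ contributes $\Theta_c$ with
$c=\sum_{b\in P}d_b$, and $c\ge2$ because the $D_i$ are connected. The
remaining $v$ indices contribute $\sigma_v$. Moreover $m-\kappa$ is the sum
of the $d_b$ over the remaining blocks, which gives the first and third
conditions. A maximal face has $v+n-m\le n$ vertices, which gives the
second. If $\kappa=0$, then $V=\emptyset$ and all remaining blocks are
thin, which gives the fourth.

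For the converse, note that a product of pairs gives the join of their dual
complexes. The space $\PP^a$ with $a+1$ hyperplanes gives
$\partial\sigma_{a+1}$. The space $\PP^c$ with a quadric and $c-1$
hyperplanes gives $\Theta_c$. It remains to realize $\sigma_v$ in dimension
$m$. If $m=\kappa$, take $v$ hyperplanes in $\PP^m$. If $m>\kappa=0$, take
$v$ general hypersurfaces of total degree $m+1$ in $\PP^m$. If
$m>\kappa>0$, take $v$ general divisors in
$\PP^\kappa\times\PP^{m-\kappa}$ of total bidegree $(\kappa,m-\kappa+1)$,
one of them ample. In the last case every $\OO(-D_T)$ with $T\ne\emptyset$
is acyclic, so all intersections are nonempty and connected.\qed

\section{Two families of threefolds}\label{sec:three}

Here we classify the threefolds that occur in Theorem~\ref{thm:main}.

\begin{definition}
Let $(Y,\sum B_i)$ be a log smooth pair of dimension three. An
\emph{admissible blow-up} is a composition $X\to Y'\to Y$ of the following
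kind. The morphism $Y'\to Y$ blows up finitely many distinct points, each
lying on exactly two of the $B_i$. Let $B_i'$ be the proper transforms. The
morphism $X\to Y'$ blows up pairwise disjoint smooth curves
$\Sigma_i\subset B_i'$, possibly empty or disconnected, with $\Sigma_i$
transversal to $\sum_{j\ne i}B_j'$. Each exceptional plane in $Y'$ meets at
most one $\Sigma_i$, either in a line or transversally at one point. The
boundary of $X$ is the proper transform of $\sum B_i$.
\end{definition}

The normal bundle of $D_i$ is then the pull-back of
$$N_i=B_i'|_{B_i'}-\Sigma_i.$$
In the next two theorems, all centers that are not mentioned are empty.

\begin{theorem}\label{thm:F}
The log smooth strongly asymptotically log Fano threefolds with dual
complex $\partial\sigma_3$ are the following. In each case $\phi$ is the
projection to $\PP^1$.
\begin{itemize}
\item[\rm(F.1)] An admissible blow-up of
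$\PP_{\PP^1}(\OO\oplus\OO(a)\oplus\OO(b))$ with its three coordinate
surfaces $B_i$. The points lie on $B_1\cap B_2$. For $i=1,2$, the curve
$\Sigma_i$ is the proper transform either of a possibly empty union of
fibers of $B_i$, or of a section of $B_i$ through all the points.
\item[\rm(F.2)] The blow-up of $\FF_a\times_{\PP^1}\FF_b$ along a smooth
curve $\Sigma\subset B_3$, with the proper transform of $B_1+B_2+B_3$. Here
$B_1,B_2$ are the preimages of sections of the two factors, and $B_3$ is a
prime divisor of relative bidegree $(1,1)$ disjoint from $B_1\cap B_2$.
One of the following holds:
\begin{itemize}
\item[\rm(i)] $B_3$ is smooth, $\Sigma$ is transversal to $B_1+B_2$, and
$\Sigma$ has the same degree as $B_1+B_2$ on each component of each fiber
of $B_3$;
\item[\rm(ii)] $B_3$ has at most nodes, and $\Sigma$, possibly empty, lies
in fibers and passes through all the nodes.
\end{itemize}
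\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:T}
The log smooth strongly asymptotically log Fano threefolds with dual
complex $\partial\sigma_4$ are the log smooth pairs of the following forms.
\begin{itemize}
\item[\rm(T.1)] $X=S\times\PP^1$, where $(S,C_1+C_2+C_3)$ is {\rm(III.1)},
{\rm(III.2)} or {\rm(III.4.m)}. The boundary consists of $C_1\times\PP^1$,
$C_2\times\PP^1$, $S\times\pt$ and a member of
$|C_3\times\PP^1+S\times\pt|$.
\item[\rm(T.2)] $X$ is the flag variety in $\PP^2\times\PP^2$, with two
divisors of each of the bidegrees $(1,0)$ and $(0,1)$.
\item[\rm(T.3)] $X=\PP_{\PP^1\times\PP^1}(\OO\oplus\OO(1,1))$, with the
preimages of one line from each ruling and two sections with normal bundle
$\OO(1,1)$.
\item[\rm(T.4)] An admissible blow-up of $\PP^3$ with four planes. The
centers are one of the following:
\begin{itemize}
\item at most one line in each of $B_1,B_2,B_3$;
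\item a point of $B_1\cap B_2$, at most one line of $B_1$ through it, and
at most one line of $B_3$;
\item a point of $B_1\cap B_2$, a point of $B_1\cap B_3$, and the line
joining them.
\end{itemize}
\item[\rm(T.5)] An admissible blow-up of $\PP^1\times\PP^2$ with
$B_1,\dots,B_4$ of bidegrees $(1,1)$, $(0,1)$, $(0,1)$, $(1,0)$. Let $e$
and $\ell$ be the negative section and a fiber of $B_1\cong\FF_1$. The
centers are one of the following:
\begin{itemize}
\item at most one curve of class $\ell$, $e$, $e+\ell$ or $e+2\ell$ in
$B_1$, and at most one curve $\PP^1\times\pt$ in $B_2$;
\item a point of $B_1\cap B_2$, the curve $\PP^1\times\pt$ through it, and
at most one curve of class $\ell$ in $B_1$.
\end{itemize}
\item[\rm(T.6)] An admissible blow-up of $(\PP^1)^3$, where $B_1,B_2,B_4$
are fibers of the three projections and $B_3$ has tridegree $(1,1,1)$. The
center is a curve $\Sigma_3$ on the sextic del Pezzo surface $B_3$ such
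that $-K_{B_3}-\Sigma_3$ is nef.
\end{itemize}
\end{theorem}

The proofs produce a birational morphism onto one of the models above and
then determine its structure. We begin with the second task.

\subsection{Birational morphisms}

\begin{lemma}\label{lem:local}
Let $f\colon(X,D)\to(Y,B)$ be a projective birational morphism of log
smooth quasi-projective threefolds, with $D_i$ the proper transform of
$B_i$. Then $f$ is an admissible blow-up if and only if
$K_X+D=f^*(K_Y+B)$, each $D_i$ is $f$-nef, and $D$ is $f$-ample.
\end{lemma}

\begin{proof}
An admissible blow-up is crepant, and each $N_i$ is nef over $Y$. The
divisor $D$ is ample over $Y'$. Near each blown-up point, one $D_i$ is the
pull-back of a divisor on $Y'$ that is ample over $Y$. So $D$ is $f$-ample.

For the converse put $G_i=f^*B_i-D_i$, so that $\sum G_i=K_{X/Y}$. Since
$-G_i$ is $f$-nef, $G_i$ contains every fiber that it meets
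\cite[Lemma 3.39]{KM}. The curve $D_i\cap D_j$ is smooth and $f$-nef on
$D_i$, so none of its components is contracted. By adjunction,
$D_i\to B_i$ is therefore a sequence of blow-ups at smooth points of the
proper transform of $\sum_{j\ne i}B_j|_{B_i}$. If it is an isomorphism over
$y\in B_i$, then $G_j$ misses $f^{-1}(y)$ for all $j\ne i$. Hence $f$ is an
isomorphism over the triple points of $B$ and over general points of its
double curves.

Put $\fa_i=f_*\OO(-G_i)$, and let $x_i$ be a local equation of $B_i$. Since
$R^1f_*\OO_X=0$, we have $\fa_i/(x_i)=f_*\OO_{D_i}(-G_i)$. A relatively nef
line bundle on $D_i\to B_i$ is relatively free, so
$\fa_i\OO_X=\OO(-G_i)$. Thus $X$ is the normalized blow-up of
$\prod\fa_i$. We now work near a point $y\in Y$.

\emph{Case 1. Only $G_1$ meets $f^{-1}(y)$.}
Then $D_1\to B_1$ is an isomorphism, so $\fa_1=(x_1,s)$ with
$s\in\OO_{B_1}$. The blow-up of this ideal is normal and has the chart
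$x_1u=s$. As $(X,D)$ is log smooth, $\{s=0\}\subset B_1$ is a smooth curve
transversal to the other components.

\emph{Case 2. Both $G_1$ and $G_2$ meet $f^{-1}(y)$.}
Choose coordinates $x_1,x_2,t$, and let $m_i\ge1$ be the multiplicity over
$y$ of $G_i$ on the curve $C=D_1\cap D_2$. Over $y$, the morphism
$D_1\to B_1$ consists of $m_2$ successive blow-ups along $C$. Let
$\gamma_1,\dots,\gamma_{m_2}$ be the exceptional curves, and put
$\lambda_k=D_1.\gamma_k\ge0$. For $k<m_2$ we have $D_2.\gamma_k=0$, so
$\lambda_k\ge1$. By Zariski's theory of complete ideals
\cite[Appendix 5]{ZS}, there is $s_1\in\OO_{B_1}$ with
$$
\fa_1=(x_1)+s_1\prod_{k=1}^{m_2}(x_2,t^k)^{\lambda_k},\qquad
m_1=\operatorname{ord}(s_1|_C)+\sum_kk\lambda_k\ge\binom{m_2}2 .
$$
The same holds with the indices $1$ and $2$ exchanged.

We claim that one of the $\fa_i$ is the maximal ideal $\fm_y$. If
$m_1>m_2$, these relations force $(m_1,m_2)=(2,1)$ and $\fa_2=\fm_y$.
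Suppose that $m_1=m_2=m$. Then
$\operatorname{ord}(s_i|_C)\le m-\binom m2\le1$, so we can choose $t$ such
that each $s_i$ is $1$ or $t$, up to a unit. Both ideals are now monomial,
and $X$ is \'etale locally toric over $Y$.

Consider the cone of the fan on which $x_1$ generates $\fa_1$ and $x_2$
generates $\fa_2$. It contains the weights $(0,0,1)$ and $(m,m,1)$, but
neither $(1,0,0)$ nor $(0,1,0)$. Since $f$ is crepant, the primitive
generators of its rays have last coordinate $1$. Since $X$ is smooth, it is
the cone over a unimodular simplex. Hence $m=1$, and each $\fa_i$ is
$\fm_y$ or $(x_i,t)$. If neither were $\fm_y$, we would get the cone over
the unit square. This proves the claim.

Say $\fa_2=\fm_y$. Then $f$ factors through the blow-up $Y'$ of $y$, and
$D_2$ is the pull-back of $B_2'$. By Case 1, $X\to Y'$ is the blow-up of a
smooth curve $\Sigma_1\subset B_1'$. Let $\gamma\subset B_1'$ be the
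exceptional line. Nefness of $N_1$ gives $\Sigma_1.\gamma\le1$. So either
$\gamma$ is a component of $\Sigma_1$, or $\Sigma_1$ meets the exceptional
plane transversally in at most one point.
\end{proof}

\begin{lemma}\label{lem:bundle}
Let $(X,D)$ be a log smooth strongly asymptotically log Fano pair of any
dimension. Suppose that $Z_J$ is smooth, that $Z_{J\cup\{i\}}\to Z_J$ is
equidimensional, and that its general fiber is $\PP^k$, on which the image
of $D_i$ is a hyperplane. Then this morphism is a projective bundle.
\end{lemma}

\begin{proof}
The source is Cohen--Macaulay, so the morphism is flat with
Cohen--Macaulay fibers. On each fiber $D_i$ induces an ample line bundle of
degree one with at least $k+1$ sections. So the fiber is integral, and it
is $\PP^k$ by \cite{KO}.
\end{proof}

By a \emph{triangle} on a surface we mean an anticanonical cycle of three
nef smooth rational curves. If their self-intersections are $a,b,c$, the
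Hodge index theorem gives $ab,bc,ca\le1$ and $abc+2\ge a+b+c$. Up to order,
the \emph{type} $(a,b,c)$ is thus one of
\begin{equation}\label{eq:types}
(1,1,1),\quad(0,1,1),\quad(0,0,1),\quad(0,0,0),\quad(0,0,2).
\end{equation}
The surface is weak del Pezzo of degree $6+a+b+c$. In the last case it is
$\PP^1\times\PP^1$.

\begin{lemma}\label{lem:quadric}
Let $(X,D)$ be a log smooth strongly asymptotically log Fano threefold, and
let $J=\{1,2,3\}^c$. Suppose that $Z_J=\PP^1$ and that $D_1+D_2+D_3$ cuts a
triangle of type $(0,0,d)$ on the general fiber, with $d\in\{0,2\}$. Then
$X$ is the blow-up of $Y=Z_{J\cup\{1\}}\times_{\PP^1}Z_{J\cup\{2\}}$ along
a smooth curve $\Sigma$ in the image $B_3$ of $D_3$. If $d=0$, then $B_3$
is smooth. If $d=2$, then $\Sigma$ lies in fibers, and each singular point
of $B_3$ is a node on a line contained in $\Sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bundle}, $Y$ is a $\PP^1\times\PP^1$-bundle. The morphism
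$f\colon X\to Y$ is birational, $D_3$ is $f$-ample, and
$G=f^*B_3-D_3$ equals $K_{X/Y}$. The fibers of $B_3$ have bidegree $(1,1)$,
so they are reduced conics. Hence $B_3$ has only singularities of type
$A$, and by adjunction $D_3$ is its minimal resolution. Away from these
singularities Lemma~\ref{lem:local}, applied to the boundary $B_3$, shows
that $f$ is the blow-up of a smooth curve. This curve has degree $2-d$ over
$\PP^1$.

Let $y$ be a singular point of $B_3$. The corresponding fiber of $D_3$ is a
reduced chain $\gamma_0+\dots+\gamma_m$ with $m\ge2$, whose ends map onto
the two lines through $y$. Since $D_3.\gamma_k>0$ for $0<k<m$, we have
$d=2$. Near this fiber write $G|_{D_3}=\sum g_k\gamma_k$. Each of $g_0,g_m$
is $1$ if the corresponding line is blown up, and $0$ otherwise.
Intersecting with the $\gamma_k$ gives
$$
1\ge g_1-g_0>g_2-g_1>\dots>g_m-g_{m-1}\ge-1.
$$

Suppose that a prime divisor $E$ is contracted to $y$. It meets $D_3$ along
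some $\gamma_k$, and its coefficient in $G$ is at least $2$. So $(g_k)$ is
$(1,2,1)$ or $(1,2,2,1)$. Thus both lines are blown up, and $E$ has
discrepancy $2$, so it is the divisor obtained by blowing up $y$. Over a
neighborhood of $y$, then, $X$ is isomorphic in codimension one to the
blow-up $X'$ of $y$ followed by the two lines. The divisor $-K_{X'}$ is nef
over $Y$ and is trivial on exactly one curve, a line in the exceptional
plane. So $X$ is a small contraction of $X'$, which is impossible for
smooth $X$.

Hence $X=\operatorname{Proj}\bigoplus_kf_*\OO(-kG)$ is locally the blow-up
of a union of at most two lines. Two lines would make $X$ singular, and no
line would make $D_3$ singular. So there is exactly one, the fiber
$f^{-1}(y)$ is $\PP^1$, and $m=2$.
\end{proof}

\subsection{Classification}

\subsubsection{Three components}

Suppose that the dual complex is $\partial\sigma_3$. By
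Theorem~\ref{thm:complex} and its proof, $Z=\PP^1$ and $D$ cuts a triangle
on the general fiber. Adjunction on the section $D_1\cap D_2$ gives
$K_X+D\sim\phi^*K_{\PP^1}$.

Assume that the side $D_3$ has self-intersection $1$. By
Lemma~\ref{lem:bundle}, $Y=Z_{\{3\}}$ is a $\PP^2$-bundle, and $X\to Y$ is
birational and crepant. The images $B_i$ are given by three linear forms.
Their determinant is a nonzero section of a trivial line bundle, because
$K_{Y/\PP^1}+B\sim0$. So the bundle splits and the $B_i$ are its coordinate
surfaces. By Lemma~\ref{lem:local}, $X$ is an admissible blow-up with no
center in $B_3$.

For $i=1,2$, the class $B_i'|_{B_i'}$ has degree $1$ on a general fiber of
$B_i'$. In a singular fiber it has degree $1$ on the exceptional line and
$0$ on the other component. As $\Sigma_i$ is smooth, $N_i$ is nef over
$\PP^1$ exactly when $\Sigma_i$ is as in (F.1).

If no side has self-intersection $1$, then \eqref{eq:types} and
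Lemma~\ref{lem:quadric} apply. Again $K_{Y/\PP^1}+B\sim0$, so $B_3$ has
degree zero on the section $B_1\cap B_2$. It does not contain this section,
since $(Y,B)$ is lc, so it misses it. For $d=2$ we get (F.2)(ii). For $d=0$
the pair $(Y,B)$ is log smooth, the blow-up is admissible by
Lemma~\ref{lem:local}, and $N_3$ is trivial on all components of fibers.
This is (F.2)(i).

\subsubsection{Four components: finding a model}

Suppose that the dual complex is $\partial\sigma_4$. Then $\kappa=0$, so
$X$ is Fano and the $D_i$ are nef. Below, $\{i,j,k,l\}=\{1,2,3,4\}$. We
have $D_iD_jD_k=1$. Put $a_{ij}=D_i^2D_j$ and $C_{ij}=D_i\cap D_j$. The
surface $D_j$ carries a triangle of type $(a_{ij},a_{kj},a_{lj})$, and
\begin{equation}\label{eq:degree}
-K_X^3=24+3\sum_{i\ne j}a_{ij}+\sum_iD_i^3 .
\end{equation}
We sort the components by Iitaka dimension.

If $\kappa(D_i)=1$, then $D_i$ is a fiber of a morphism to $\PP^1$. We call
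it a \emph{pencil}.

Suppose that $\kappa(D_i)=2$, and let $C$ be a general fiber of
$\phi_{\{i\}}$. We have $D.C=2$, and the sum of any three components is
big. So, after relabeling, $D_j.C=D_k.C=1$ and $D_l.C=0$. We call $D_l$ the
\emph{partner} of $D_i$. Then $a_{ij}=a_{ik}>0$ and $a_{il}=0$, and $D_j$
maps birationally onto $Z_{\{i,l\}}$. By \eqref{eq:types} there are three
possibilities for $(a_{ij},a_{lj})$.
\begin{itemize}
\item $(1,1)$: then $Z_{\{i\}}=\PP^2$ and $D_l\sim D_i$.
\item $(1,0)$: then $Z_{\{i\}}=\PP^2$, $Z_{\{i,l\}}=\FF_1$, and $D_l$ is a
pencil.
\item $(2,0)$: then $Z_{\{i,l\}}=\PP^1\times\PP^1$, $D_l$ is a pencil, and
$D_i-D_l$ is free.
\end{itemize}
In the last case $-K_X-2D_l$ is nef and $H^1(X,\OO(-2D_l))\ne0$, so
Proposition~\ref{prop:split} gives (T.1). We exclude this case from now on.
In the other two we call $D_i$ \emph{planar}.

If $D_i$ is big, then $a_{ij}\ge1$ for all $j$. If moreover
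$a_{ij}=a_{ji}=1$ for some $j$, the Hodge index theorem on $D_i$ gives
$D_i|_{D_i}\sim C_{ij}$. Since $H^1(\OO_X)=0$, the system $|D_i|$ then
defines a birational morphism onto $\PP^3$.

\begin{lemma}\label{lem:model}
Unless $(X,D)$ is {\rm(T.1)}, {\rm(T.2)} or {\rm(T.3)}, there is a
birational morphism onto $\PP^3$ given by one component, or onto
$\PP^1\times\PP^2$ given by a pencil and a planar component, or onto
$(\PP^1)^3$ given by three pencils.
\end{lemma}

\begin{proof}
Assume that there is no such morphism. Then there are at most two pencils,
and each pencil is the partner of each planar component.

Suppose that $D_i$ and $D_j$ are big. We may assume that $a_{ij}=2$. Then
$C_{ij}\sim C_{jk}+C_{jl}$ on $D_j\cong\PP^1\times\PP^1$, so
$a_{ji}=a_{jk}+a_{jl}$. Hence $a_{ji}=2$, $a_{jk}=a_{jl}=1$ and $D_j^3=2$.
The same holds with $i$ and $j$ exchanged. As $a_{ki}=a_{kj}=0$, the
component $D_k$ is a pencil, and so is $D_l$. By \eqref{eq:degree},
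$-K_X^3=52$. The only Fano threefold of this degree is the one in (T.3)
\cite{MM}, \cite[Chapter 12]{IP}. Its nef cone is spanned by a basis
$A,A',\xi$ of the Picard group, and $-K_X=A+A'+2\xi$. This determines the
classes of the $D_i$.

So we may assume that at most one component is big. Then some component is
planar, and there is at most one pencil. If there is none, the planar
components come in linearly equivalent pairs, so all four are planar. Then
$-K_X$ is divisible by two and $-K_X^3=48$. By \cite[Chapter 12]{IP}, $X$
is the flag variety or $(\PP^1)^3$. The latter has no contraction onto
$\PP^2$, so we get (T.2).

Finally let $D_4$ be the only pencil, and let $D_1,D_2$ be planar. We have
$a_{13}=a_{21}=1$, so $a_{31}\le1$ by \eqref{eq:types}. If $D_3$ were big,
it would map $X$ birationally onto $\PP^3$. So it is planar too. We obtain
a morphism $X\to\FF_1\times_{\PP^1}\FF_1\times_{\PP^1}\FF_1$, which embeds
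the general fiber, a sextic del Pezzo surface, in $(\PP^1)^3$. Let $\bar X$
be the image, and let $\gamma$ be the fiber product of the three negative
sections. Then
$$
\bar X.\gamma=(D_1-D_4)(D_2-D_4)(D_3-D_4)=-2,
$$
while the conormal bundle of $\gamma$ is $\OO(1)^{\oplus3}$. So the
equation of $\bar X$ and its differential both vanish along $\gamma$. Thus
every fiber of $\bar X$ is singular, a contradiction.
\end{proof}

\subsubsection{Four components: finding the centers}

Let $f\colon X\to Y$ be as in Lemma~\ref{lem:model}, with $Y=\PP^3$ if
possible, and put $B_i=f(D_i)$. Then $f$ is crepant and $(Y,B)$ is lc. The
components that define $f$ are pull-backs. The relations $B\sim-K_Y$ and
$D_iD_jD_k=1$ show that the $B_i$ have the degrees given in (T.4)--(T.6).
Being prime, they are smooth, except perhaps for $B_3\subset(\PP^1)^3$.

Suppose that this $B_3$ is singular. If $a_{31}=a_{32}=a_{34}=1$, then the
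nef class $D_3|_{D_3}$ has anticanonical degree $3$ on a weak del Pezzo
surface of degree $6$. It has square $1$, by parity and the Hodge index
theorem, so $|D_3|$ maps $X$ birationally onto $\PP^3$. This was excluded,
so we may assume that $a_{34}\in\{0,2\}$. By Lemma~\ref{lem:quadric}, $f$
is the blow-up of a smooth curve $\Sigma$ that contains a line and lies in
fibers of one projection.

Since $D_3$ contains a contracted curve, each $a_{3j}$ is positive. So
$\Sigma$ has degree $2-a_{3j}\le1$ over each factor. It is therefore one
line, or two disjoint lines in different directions. In the second case a
line in the third direction meets both, and its proper transform is
$K_X$-trivial, which is impossible. So $\Sigma$ is a line and we get (T.1).

Now let all $B_i$ be smooth. Each component of $B_i\cap B_j$ is an lc
center of $(Y,B)$, lies on no third $B_k$, and occurs in the intersection
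with multiplicity one. Every lc center is the image of a stratum of
$(X,D)$, so there are at most six such curves. Hence each $B_i\cap B_j$ is
integral. It has arithmetic genus zero and degree one on each other $B_k$.
An lc pair has no quadruple point, so $B$ is snc. By
Lemma~\ref{lem:local}, $f$ is admissible, and no center lies in a component
that defines $f$.

It remains to see when all $N_i$ are nef. For $(\PP^1)^3$ this is the
condition in (T.6).

Let $B_i$ be a plane in $\PP^3$. Pushing $N_i$ forward to $B_i$ shows that
the image cycle of $\Sigma_i$ is zero or a line. In the first case $N_i$ is
nef exactly when $\Sigma_i=\emptyset$ and at most one point of $B_i$ is
blown up. In the second case it is nef exactly when it is trivial, that is,
when $\Sigma_i$ is the proper transform of a line through all the blown-up
points of $B_i$. Each exceptional plane meets at most one $\Sigma_i$, and
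this leaves the three cases of (T.4).

For $\PP^1\times\PP^2$ the same argument applies to $B_2$. Either
$\Sigma_2=\emptyset$ and no point is blown up, or $\Sigma_2$ is the proper
transform of a curve $\PP^1\times\pt$ through all the points. Such a curve
meets $B_1$ once, so there is at most one point. If there is none, then
$N_1=e+2\ell-\Sigma_1$ is nef exactly for the classes in (T.5). If there is
one, then $\Sigma_1$ misses its exceptional line. Testing $N_1$ on $e$ and
on the proper transform of the fiber through the point shows that
$\Sigma_1$ is empty or of class $\ell$. In both cases $N_1$ is nef.

\subsection{Verification of the lists}

In (T.1)--(T.3) the $D_i$ are nef, their sum $-K_X$ is ample, and
$D_iD_jD_k=1$. In all other cases $(X,D)$ is log smooth and crepant over
the given model $Y$, and has the stated dual complex. For (F.2)(ii), note
that blowing up a line through a node resolves the node.

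A prime divisor is $\phi$-nef as soon as its normal bundle is. This has
been checked above, except for $D_3$ in (F.2)(ii). There the degrees of
$D_3$ on a fiber of $D_3$ over a component of $\Sigma$ are $(2)$, $(2,0)$
or $(1,1,0)$. Finally, $D$ is ample over $Y$, and the components containing
no center add up to the pull-back of a divisor on $Y$ that is ample over
$Z$. So $D$ is $\phi$-ample, and Lemma~\ref{lem:criterion} finishes the
proofs of Theorems \ref{thm:F} and~\ref{thm:T}.\qed

\section{Pairs with at least $2n-2$ boundary components}\label{sec:main}

We now prove Theorem~\ref{thm:main}. A \emph{line block} is a block with
$d_b=1$ and $|b|=2$.

\subsection{Torus actions}

Actions of $\CC^*$ with two fixed divisors can induce flops between those
divisors; see \cite{ORSW}. The next lemma rules this out when $\kappa\le2$.

\begin{lemma}\label{lem:torus}
Let $(X,D)$ be log smooth and strongly asymptotically log Fano with
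$\kappa\le2$. Suppose that all blocks are empty line blocks, and let $H$
consist of one index from each block. Then $W_H\to Z_V$ is an isomorphism,
and $Z_V$ with the image of $D_V$ is a log smooth strongly asymptotically
log Fano pair.
\end{lemma}

\begin{proof}
Let $t=n-\kappa$ be the number of blocks. For $t=0$ we have $X=Z_V$.
Otherwise take a block $b=\{i,i'\}$ and put $h=\phi_{b^c}\colon X\to X'$.
It suffices to show that $D_i\to X'$ is an isomorphism. Indeed, $X'$ with
the image of $D_{b^c}$ then satisfies the hypotheses with $t-1$ blocks, by
Lemma~\ref{lem:criterion}, and we can use induction.

\emph{Step 1. A torus action.}
The general fiber of $h$ is $\PP^1$. Choose a rational function $z$ that is
a coordinate on it, with its zero on $D_i$ and its pole on $D_{i'}$. The
divisor $K_X+D_b$ descends to $X'$. By adjunction, $K_{X'}$ is Cartier and
the birational morphism $D_i\to X'$ is crepant.

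Let $\eta$ be a local generator of $\omega_{X'}$. The form $h^*\eta$ is
regular, being the pull-back of a regular form under the rational map
$X\dashrightarrow D_i$. The form $\Omega=\frac{dz}z\wedge h^*\eta$ differs
from a local generator of $\omega_X(D_b)$ by a rational function on $X'$.
Taking residues along $D_i$ shows that this function is a unit. Contracting
$\Omega$ with $z\partial_z$ gives $h^*\eta$, so the vector field
$z\partial_z$ is regular on $X$.

Thus scaling $z$ is a regular action of a group $\CC^*_b\cong\CC^*$. It
preserves the fibers of $h$ and the form $\Omega$. It fixes $D_i$ and
$D_{i'}$ pointwise, with normal weights $1$ and $-1$. The actions for
different blocks commute on the general fiber of $\phi$, so they give an
action of $\TT=\prod_b\CC_b^*$ over $Z_V$.

\emph{Step 2. At a fixed point $x\notin D_b$ of $\CC^*_b$, the weights are
$(1,-1,0,\dots,0)$.}
The fixed component through $x$ is projective, $\TT$-invariant and disjoint
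from $D_b$. So we may assume that $\TT$ fixes $x$. For each nonzero weight
$w$ of $\TT$ at $x$ there is an orbit closure $C\ni x$ of dimension one on
which $\TT$ acts through $w$. It is contracted by $\phi_V$, so $D_j.C>0$
for some $j$ in some block $b'$. The morphism $\phi_{V\cup\{j\}}$ is
nonconstant on $C$ and is invariant under all factors other than
$\CC^*_{b'}$. Hence $w$ is a character of $\CC^*_{b'}$ alone.

If $b'=b$, then $C$ meets $D_b$. So the orbit has trivial stabilizer in
$\CC^*_b$, and $w=\pm1$. Since $\Omega$ is invariant, the weights $1$ and
$-1$ have the same multiplicity $a\ge1$. Each of the other $t-1$ factors
contributes at least one weight. So $2a+t-1\le n\le t+2$, and $a=1$.

\emph{Step 3.}
Suppose that $h$ contracts a curve $\gamma\subset D_i$. The orbits leaving
$\gamma$ sweep out an irreducible surface $S$, which is also contracted by
$h$. By Step 2 and \cite{Bi}, at most one orbit ends at any given fixed
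point. So the end points of these orbits sweep out a curve $\gamma'$ in a
fixed component other than $D_i$. Since $D_b$ is $h$-ample, this component
is $D_{i'}$, and moreover $D_i.\gamma>0$ and $D_{i'}.\gamma'>0$. Then
$D_i|_S$ and $D_{i'}|_S$ are disjoint nef divisors of positive square. This
contradicts the Hodge index theorem. So $D_i\to X'$ is finite and
birational, hence an isomorphism.
\end{proof}

\subsection{Classification}

Let $(X,D)$ be strongly asymptotically log Fano with $2n-r\le2$. In
Corollary~\ref{cor:defect} the first term is at least $\kappa$. A line
block contributes $0$. A block with $(d_b,|b|)=(2,3)$ or $(1,1)$
contributes $1$. A block with $(d_b,|b|)=(3,4)$ or $(2,2)$ contributes $2$.
All other blocks contribute more.

If $\kappa=0$, then $X=\prod F_b$. A block of type $(1,1)$ would give a
disconnected $D_i$. So Theorem~\ref{thm:T} gives (A).

If $\kappa=1$, then $Z_V=Z=\PP^1$. There is at most one block that is not a
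line block, and if there is one then $|V|=1$. It cannot have type $(1,1)$.
Indeed, intersect its divisor with one divisor from each line block. By
Proposition~\ref{prop:strata} the result is an irreducible curve $W$ of
degree two over $\PP^1$. Then $-K_W=(L+D_V)|_W$ would have degree at least
four.

If $\kappa=2$, then $|V|=2$ and all blocks are line blocks. They are empty,
since otherwise Proposition~\ref{prop:strata} would give a point on $n+1$
components. So Lemma~\ref{lem:torus} applies.

\subsubsection{Splitting off conic bundles}

Let $\kappa\in\{1,2\}$, so that $Y=Z_V$ is smooth. For a line block
$b=\{i,i'\}$ put $P_i=Z_{V\cup\{i\}}$ and $X_b=Z_{V\cup b}$. These have
one-dimensional fibers over $Y$. This is clear for $\kappa=1$. For
$\kappa=2$, the images of $D_i$ and $D_{i'}$ are images of strata $W_H$, so
they are finite over $Y$ by Lemma~\ref{lem:torus}. The first is relatively
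ample on $P_i$, and their sum is relatively ample on $X_b$.

By Lemma~\ref{lem:bundle}, $P_i$ and $P_{i'}$ are $\PP^1$-bundles. The
variety $X_b$ maps finitely and birationally onto a divisor of bidegree
$(1,1)$ in $P_i\times_YP_{i'}$. This divisor is flat over $Y$, with reduced
conics as fibers and with smooth general fiber. By Serre's criterion it is
normal, and so is its base change to any normal variety dominating $Y$. In
particular it equals $X_b$.

Put $X_0=Z_{V\cup b_0}$ if there is a block $b_0$ of type $(2,3)$, and
$X_0=Y$ otherwise. The morphism from $X$ to the fiber product over $Y$ of
$X_0$ and all the $X_b$ is finite and birational, and its target is normal.
So it is an isomorphism. The projections to the factors are faithfully
flat, so each factor is log smooth.

\subsubsection{The case $\kappa=1$}

By adjunction, $K_{X_b/\PP^1}+D_b$ is the pull-back of a divisor on
$\PP^1$. Its degree $e_b\ge0$ is the intersection number of the two
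sections. Relative canonical classes add in fiber products, so
$K_{X_0/\PP^1}+D_{b_0}$ is a pull-back too. Its degree is the number of
points common to the three components. Summing over all blocks,
\begin{equation}\label{eq:L}
\deg_{\PP^1}L=2-|V|-\sum e_b .
\end{equation}
This is positive, so $|V|+\sum e_b\le1$. By Lemma~\ref{lem:criterion},
every factor is strongly asymptotically log Fano with $\kappa=1$. The
surfaces are those named in (B), by \cite[Theorems 1.4 and 3.1]{CR}. A
threefold factor occurs only for $|V|=1$. So its dual complex is
$\partial\sigma_3$, and Theorem~\ref{thm:F} applies.

The strata of $X$ are the fiber products of strata of the factors, and
their intersections with the added fiber. A fiber product of manifolds over
a curve is smooth of the expected dimension exactly when, at each of its
points, at most one of the maps is critical. So log smoothness is
equivalent to the conditions on critical values in (B).

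\subsubsection{The case $\kappa=2$}

Let $B$ be the image of $D_V$. By Lemma~\ref{lem:torus} and
\cite[Theorems 1.4 and 3.1]{CR}, $(Y,B)$ is one of the surfaces in (C).
Locally over $Y$, choose fiber coordinates $u,u'$ on $P_i,P_{i'}$ with
poles on $D_i,D_{i'}$. Since $X_b$ misses $(\infty,\infty)$, after
translating $u$ and $u'$ its equation is $uu'=s_b$ with $s_b\in\OO_Y$.

These equations show that $(X,D)$ is log smooth exactly when the curves
$\Sigma_b=\{s_b=0\}$ are smooth and $B+\sum\Sigma_b$ is reduced and snc.
They also show that $X_b\to P_i$ is the blow-up of $\Sigma_b$ in the
section $u=0$, which is the image of $D_{i'}$. So $X_b=X(N_b,\Sigma_b)$ for
some $N_b$. The normal bundles of $D_i$ and $D_{i'}$ are the pull-backs of
$N_b$ and $-N_b-\Sigma_b$. Hence these two divisors are $\phi$-nef exactly
when the inequalities in (C) hold.

\subsection{Verification of the list}

A product of strongly asymptotically log Fano pairs is again such a pair,
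which settles (A). The pairs in (B) and (C) are log smooth by the two
equivalences just proved. In (B), the divisor $L$ has positive degree on
$\PP^1$ by \eqref{eq:L}, and relative nefness and ampleness are inherited
from the factors. In (C), the divisor $L$ is the pull-back of $-K_Y-B$, and
all $D_i$ are $\phi$-nef. The horizontal part of $D$ is ample over $Y$, and
$B$ is ample over $Z$, so $D$ is $\phi$-ample. In both cases
Lemma~\ref{lem:criterion} applies. This proves Theorem~\ref{thm:main}.\qed

\end{document}
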